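\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\co}{\mathtt{cost}}
\newcommand{\wgt}{\mathtt{wgt}}
\newcommand{\Hn}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}

\title{Tight bounds on subsidies for enforcing optimal multicast networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When selfish users split the cost of each network link equally, a cheapest network need not be an equilibrium. An authority can make it one by paying part of the cost. Augustine, Caragiannis, Fanelli, and Kalaitzis proved that a $1/e$ fraction is enough in broadcast games, where every node has to be connected to a common root and an optimal network is a minimum spanning tree.

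We prove that a $1/e$ fraction is enough in every undirected multicast game: it turns any minimum Steiner tree into an exact Nash equilibrium. The constant is best possible, and no constant below $1$ works for arbitrary source-destination pairs or for directed graphs. For subsidies that must pay for a link entirely or not at all, we show that a fraction of $19/29<0.656$ suffices. Whether any fraction below $1$ suffices was open even for broadcast games. Finally, we refute the conjecture that the right fraction for such subsidies is $e/(2e-1)\approx 0.6127$, with a broadcast game that requires more than $0.621$.
\end{abstract}

\section{Introduction}
Suppose that several users need a connection to a common server, and that the cost of every link is divided equally among those who use it. The cheapest way to serve them all is a minimum Steiner tree. A user, however, cares only about her own bill, and she will leave the proposed tree if another route lowers it. A designer who wants the optimal network to be built can remove this temptation by subsidizing links. Paying for the whole tree certainly works, so the question is how much of its cost can be left to the users.

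Augustine et al.~\cite{ACFK} answered this question for {\em broadcast games}, in which every node other than the server hosts a user. They showed that subsidies of $1/e$ times the optimal cost are always sufficient and, asymptotically, sometimes necessary. In most networks, many nodes only relay traffic. Allowing such nodes leads to {\em multicast games}, which are the subject of this paper.

\medskip\noindent{\bf Problem statement.}
We are given an undirected multicast game and a minimum Steiner tree $T$. We ask for the smallest fraction of the weight of $T$ that, spent as subsidies, is guaranteed to make $T$ an exact pure Nash equilibrium. We ask the same question for {\em all-or-nothing} subsidies, which cannot pay for part of a link. In the terminology of \cite{ACFK}, these are the worst-case budgets for the two versions of {\sc Stable Network Enforcement}.

\medskip\noindent{\bf Related work.}
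Network design games with equal cost sharing are due to Anshelevich et al.~\cite{ADK}. They bounded the price of stability, the ratio between the costs of the best equilibrium and of the optimum, by the harmonic number $\Hn_n$ for $n$ players. In undirected graphs, this ratio is constant for broadcast games \cite{BFM} and for multicast games on quasi-bipartite graphs \cite{FHP}. A recent preprint of Mamageishvili \cite{M26} gives an $O(\log\log n)$ bound for all multicast games. These results concern equilibria that may be very different from the optimal network.

The closest work to ours is \cite{ACFK}. Besides the $1/e$ bound, it shows that the cheapest subsidies enforcing a given network can be found by linear programming, while the cheapest all-or-nothing subsidies are NP-hard to approximate. It also gives broadcast games in which all-or-nothing subsidies must amount to a fraction approaching $e/(2e-1)$. The authors ask whether less than the whole weight always suffices in this version, and conjecture that $e/(2e-1)$ is the answer. We know of no later improvement of these bounds. Subsidies in cost sharing games have also been studied with the different aim of improving the worst outcomes \cite{BLNO,BPS}.

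We rely on a result from another model. In the connection game of Anshelevich, Dasgupta, Tardos, and Wexler \cite{ADTW}, players may split the cost of a link in any way they like. They prove that, when there is a common root, some split makes a minimum Steiner tree an equilibrium, and they give an approximate polynomial-time version based on local improvements; see also \cite{HHHS}. Lemma~\ref{lem:pay} below is their argument, in the form that we need.

\medskip\noindent{\bf Overview of results and roadmap.}
Our main result (Theorem~\ref{thm:main}) is that, in any undirected multicast game, a minimum Steiner tree of depth $d$ can be enforced by subsidizing at most a fraction $(1-1/d)^d<1/e$ of its weight. So relay nodes do not increase the worst-case budget at all.

The proof in \cite{ACFK} splits the edge weights into two-valued layers, in each of which the given spanning tree remains minimum. Steiner trees do not stay optimal under such a decomposition. Our proof instead compares equal sharing with the unequal payments of \cite{ADTW}. The comparison rests on a covering lemma for paths in a rooted tree, which we integrate over a range of thresholds.

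The same argument has two further consequences. Any Steiner tree can be replaced in polynomial time by one that is no heavier and can be enforced with a $1/e$ fraction. Also, if players share costs in proportion to demands in $[1,W]$, the tight fraction is $e^{-1/W}$. On the negative side, simple examples show that both the common root and the undirected edges are needed. All this is in Section~\ref{sec:bounds}.

In Section~\ref{sec:aon} we answer both questions of \cite{ACFK} on all-or-nothing subsidies. A fraction of $19/29$ suffices, even in multicast games, and the conjectured value is false: a broadcast game with $20$ players requires $197/317$. We do not determine the exact constant for this version. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:open} lists the remaining questions.

\section{Definitions and notation}\label{sec:prelim}
A {\em multicast game} is given by a connected undirected graph $G=(V,E,w)$ with non-negative edge weights, a root $r$, and $n\geq 1$ players. Parallel edges are allowed. Player $i$ has a source $s_i\neq r$, and sources may coincide. In a {\em broadcast game}, every non-root node is the source of exactly one player. A {\em state} $T$ specifies a simple path $T_i$ from $s_i$ to $r$ for each player $i$. The players with $a\in T_i$ are the {\em users} of edge $a$, and $n_a(T)$ is their number.

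A {\em subsidy assignment} $b$ satisfies $0\leq b_a\leq w_a$ for all $a\in E$, and its cost is $\sum_a b_a$. It is {\em all-or-nothing} if $b_a\in\{0,w_a\}$ for all $a$. Under $b$, player $i$ pays
\[
\co_i(T;b)=\sum_{a\in T_i}\frac{w_a-b_a}{n_a(T)}.
\]
We say that $b$ {\em enforces} $T$ if no player can pay strictly less by changing only her own path. We identify paths and trees with their edge sets. For a vector $x$ indexed by edges we write $x(A)=\sum_{a\in A}x_a$, and we put $\wgt(A)=\sum_{a\in A}w_a$. Also, $y^+=\max\{y,0\}$ and $\Hn_k=\sum_{j=1}^k 1/j$.

A {\em Steiner tree} is a tree $T$ in $G$ that contains $r$ and all sources, and whose non-root leaves are sources. It defines a state, and we abbreviate $n_a(T)$ to $n_a$. Note that $n_a\geq 1$ for $a\in T$. A {\em minimum} Steiner tree is one of least weight. The {\em depth} of $T$ is the largest number of edges on a path to $r$ in $T$. A node of $T$ is {\em below} $a\in T$ if its path to $r$ contains $a$, and an edge is below $a$ if both its endpoints are. A {\em vertical path} is a non-empty set of consecutive edges on the path in $T$ from some node to $r$.

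\begin{defn}
A {\em detour} for a Steiner tree $T$ is a path of $G$ between two distinct nodes of $T$ that has no edge and no internal node in $T$. It {\em covers} an edge $a\in T$ if exactly one of its endpoints is below $a$. For a vertical path $Q$, let $h(Q)$ be the least weight of a detour that covers every edge of $Q$, with $h(Q)=\infty$ if there is none.
\end{defn}

The edges covered by a detour form the path of $T$ between its endpoints. A detour that covers $Q$ joins a node below the lowest edge of $Q$ to a node that is not below the highest edge of $Q$. The function $h$ is monotone: $Q'\subseteq Q$ implies $h(Q')\leq h(Q)$. There are at most $|V|^2$ vertical paths, and $h$ can be computed in polynomial time by shortest path computations.

The subsidy assignments that we construct vanish outside $T$. We describe them by the {\em prices} $z_a=(w_a-b_a)/n_a$, $a\in T$.

\section{Bounds on the amount of subsidies}\label{sec:bounds}
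We start with the upper bound, then turn to its consequences, and end with the lower bounds.

\begin{theorem}\label{thm:main}
Let $T$ be a minimum Steiner tree of a multicast game, and let $d$ be its depth. Then $T$ is enforced by a subsidy assignment of cost at most
\[
\left(1-\frac1d\right)^d\wgt(T)\;\leq\;\frac{\wgt(T)}{e}.
\]
Given $T$, a greedy algorithm finds such an assignment in polynomial time.
\end{theorem}

In the lemmas that follow, $T$ is an arbitrary Steiner tree of depth $d$. The first one reduces the equilibrium condition to constraints on vertical paths. The parameter $\alpha$ can be read as $1$ until Theorem~\ref{thm:demands}.

\begin{lemma}\label{lem:criterion}
Let $\alpha>0$, and suppose that the prices satisfy $z(Q)\leq\alpha h(Q)$ for every vertical path $Q$. Then $z(T_i\setminus P)\leq\alpha\,\wgt(P\setminus T)$ for every player $i$ and every simple path $P$ from $s_i$ to $r$. In particular, if $\alpha=1$, then $T$ is enforced.
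\end{lemma}

\begin{proof}
Cutting $P$ at the nodes of $T$ splits it into edges of $T$ and edge-disjoint detours. The detours have total weight $\wgt(P\setminus T)$. Let $a\in T_i\setminus P$. The path $P$ starts below $a$, ends at a node that is not below $a$, and avoids $a$. So one of its detours covers $a$. The edges of $T_i$ covered by any one detour, if there are any, form a vertical path, and hence their total price is at most $\alpha$ times the weight of that detour. Summing over the detours proves the inequality.

By moving to $P$, player $i$ saves $z(T_i\setminus P)$, pays the same as before on $T_i\cap P$, and pays for $P\setminus T$ alone. For $\alpha=1$ she therefore gains nothing.
\end{proof}

Next, we express the optimality of $T$ by a division of its weight into unequal payments.

\begin{defn}
Let $\delta\geq0$. A {\em $\delta$-payment scheme} consists of numbers $\xi_i(a)\geq 0$, for each player $i$ and edge $a\in T$, with $\xi_i(a)=0$ for $a\notin T_i$, such that
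\begin{itemize}
\item $\xi_i(Q)=\sum_{a\in Q}\xi_i(a)\leq h(Q)$ for every player $i$ and every vertical path $Q$, and
\item the total payment $\hat w_a=\sum_i\xi_i(a)$ lies in $[w_a-\delta,w_a]$ for every $a\in T$.
\end{itemize}
\end{defn}

\begin{lemma}[essentially from \cite{ADTW}]\label{lem:pay}
Given $T$ and $\delta\geq0$, we can find in polynomial time either a $\delta$-payment scheme or a Steiner tree of weight less than $\wgt(T)-\delta$. In particular, a minimum Steiner tree has a $0$-payment scheme.
\end{lemma}

\begin{proof}
Start with zero payments, and process each edge $a\in T$ after all edges below it. For each user $i$ of $a$ in turn, raise $\xi_i(a)$ as far as the constraints $\hat w_a\leq w_a$ and $\xi_i(Q)\leq h(Q)$, for all $Q$, allow. If every edge reaches $\hat w_a\geq w_a-\delta$, we are done.

Otherwise, stop at the first edge $a$ that does not. Every user $i$ of $a$ was blocked by a vertical path $Q_i\ni a$ with $\xi_i(Q_i)=h(Q_i)$. She pays nothing outside $T_i$ and, so far, nothing above $a$. Since $h$ is monotone, we may assume that $Q_i\subseteq T_i$ and that $a$ is the highest edge of $Q_i$. Let $v_i$ be the lower endpoint of $Q_i$. Among the nodes $v_i$, take those that have no other such node as a proper ancestor, and choose one corresponding player for each. Call the set of chosen players $I$.

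Delete $U=\bigcup_{i\in I}Q_i$ from $T$ and, for each $i\in I$, add a cheapest detour covering $Q_i$. Nodes that are not below $a$ keep their paths to $r$. For $i\in I$, the subtree rooted at $v_i$ loses no edge, and the added detour joins it to a node that is not below $a$. The source of every user of $a$ lies in one of these subtrees. Thus the new graph contains a Steiner tree. The added weight is at most
\[
\sum_{i\in I}\xi_i(Q_i)\leq\hat w(U)<\wgt(U)-\delta. \qedhere
\]
\end{proof}

The next lemma connects these payments with the numbers $n_a$ that govern equal sharing. A {\em family} of paths is a finite collection in which repetitions are allowed.

\begin{lemma}\label{lem:cover}
Fix a $\delta$-payment scheme and a set $D\subseteq T$. Let $\Q$ be a family of vertical paths with finite values of $h$, and let $f_Q\geq0$, $Q\in\Q$, satisfy $\sum_{Q\ni a}f_Q\geq n_a$ for every $a\in D$. Then
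\[
\hat w(D)\leq\sum_{Q\in\Q}f_Q\,h(Q).
\]
\end{lemma}

\begin{proof}
Regard $f_Q$ as a divisible supply of the path $Q$. We hand out amounts $f_{Q,i}\geq0$ to the players, with $\sum_if_{Q,i}\leq f_Q$. Call $x_i(a)=\sum_{Q\ni a}f_{Q,i}$ the {\em holding} of $i$ at $a$. Process each edge $a\in D$ after all edges of $D$ below it. At $a$, use the remaining supply of the paths containing $a$ to bring the holding of every user of $a$ to exactly $1$.

To see that this is possible, consider the moment before $a$ is processed. First, every user $i$ of $a$ has $x_i(a)\leq1$. This is clear if she has received nothing. Otherwise, let $a'$ be the last edge at which she received something. Every path she holds contains $a'$ or an edge of $T_i$ below $a'$. If such a path contains $a$, it must contain $a'$. Hence $x_i(a)\leq x_i(a')=1$.

Second, a path containing $a$ has so far been handed out only at edges below $a$, and so only to users of $a$. The remaining supply of these paths is therefore at least
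\[
n_a-\sum_{i:\,a\in T_i}x_i(a)=\sum_{i:\,a\in T_i}\bigl(1-x_i(a)\bigr),
\]
which is the amount required.

Holdings never decrease, so at the end $x_i(a)\geq1$ for all $a\in D\cap T_i$. Since $\xi_i$ vanishes outside $T_i$,
\[
\xi_i(D)\leq\sum_{a\in T}x_i(a)\,\xi_i(a)=\sum_{Q}f_{Q,i}\,\xi_i(Q)\leq\sum_Qf_{Q,i}\,h(Q).
\]
Summing over the players completes the proof.
\end{proof}

We now allow edges that lie on fewer than $n_a$ paths. The integration over level sets used here is the standard device behind the maximal inequalities of Hardy--Littlewood and Doob.

\begin{lemma}\label{lem:levels}
Fix a $\delta$-payment scheme. Let $\Q$ be a family of vertical paths with finite values of $h$, in which each $a\in T$ lies on $F_a\leq n_a$ paths. Put $\varphi_a=F_a/n_a$. For every $\sigma\in[0,1]$,
\[
\sum_{a\in T}\hat w_a(\varphi_a-\sigma)^+\leq d\,(1-\sigma^{1/d})\sum_{Q\in\Q}h(Q).
\]
Moreover, $d(1-\sigma^{1/d})\leq\ln(1/\sigma)$ for $\sigma>0$.
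\end{lemma}

\begin{proof}
For $t\in(\sigma,1]$, let $D_t=\{a\in T:\varphi_a\geq t\}$. Let $f_Q(t)$ be the maximum of $1/\varphi_a$ over $a\in Q\cap D_t$, or zero if this set is empty. Every $a\in D_t$ satisfies $\sum_{Q\ni a}f_Q(t)\geq F_a/\varphi_a=n_a$. By Lemma~\ref{lem:cover},
\[
\sum_{a\in T}\hat w_a(\varphi_a-\sigma)^+=\int_\sigma^1\hat w(D_t)\,\mathrm{d}t\leq\sum_{Q\in\Q}h(Q)\int_\sigma^1f_Q(t)\,\mathrm{d}t.
\]
Fix $Q$, and let $t_1>\dots>t_k$ be the distinct values larger than $\sigma$ that $\varphi$ takes on $Q$. Then $k\leq d$. If $k=0$, the last integral is zero. Otherwise, put $t_{k+1}=\sigma$. The function $f_Q$ equals $1/t_j$ on $(t_{j+1},t_j]$ and vanishes above $t_1$. Hence
\[
\int_\sigma^1f_Q(t)\,\mathrm{d}t=d-\Bigl((d-k)+\sum_{j=1}^k\frac{t_{j+1}}{t_j}\Bigr)\leq d-d\Bigl(\frac{\sigma}{t_1}\Bigr)^{1/d}\leq d(1-\sigma^{1/d}).
\]
Here we applied the inequality of arithmetic and geometric means to the $k$ ratios and $d-k$ ones, and used $t_1\leq1$. The last assertion of the lemma follows from $1-x\leq-\ln x$.
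\end{proof}

The families that we use all arise in the following way.

\begin{defn}\label{def:induced}
Let $S\subseteq T$ and, for each $a\in S$, let $Q_a$ be a vertical path with lowest edge $a$. Each player $i$ walks along $T_i$ towards the root. Whenever her next edge $a$ belongs to $S$, she {\em selects} $Q_a$ and resumes the walk from the upper endpoint of $Q_a$. The {\em induced family} contains one copy of a path for each player who selects it.
\end{defn}

The paths selected by player $i$ are edge-disjoint, lie in $T_i$, and together contain $S\cap T_i$. So the induced family has $\varphi_a\leq1$ for all $a\in T$, and $\varphi_a=1$ for $a\in S$.

We can now define the subsidies. As in \cite{ACFK}, we charge the players on the crowded edges near the root and subsidize the less crowded ones.

\begin{lemma}\label{lem:greedy}
Suppose that $T$ has a $\delta$-payment scheme. Let $\alpha>0$ and $\sigma\in[0,1]$ satisfy $d(1-\sigma^{1/d})\leq\alpha$. Then we can compute in polynomial time a subsidy assignment $b$ whose prices satisfy $z(Q)\leq\alpha h(Q)$ for all vertical paths $Q$, and whose cost is at most $\sigma\,\wgt(T)+\delta|T|$.
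\end{lemma}

\begin{proof}
Process the edges from the root downwards, and set
\[
z_a=\min\Bigl\{\frac{w_a}{n_a},\ \min_Q\bigl(\alpha h(Q)-z(Q\setminus\{a\})\bigr)\Bigr\},\qquad b_a=w_a-n_az_a,
\]
where $Q$ ranges over the vertical paths with lowest edge $a$. By induction and the monotonicity of $h$, we have $z_a\geq0$ and $z(Q)\leq\alpha h(Q)$ for all these paths.

Let $S=\{a:b_a>0\}$. Each $a\in S$ is the lowest edge of a vertical path $Q_a$ with $z(Q_a)=\alpha h(Q_a)$. For the induced family $\Q$,
\[
\alpha\sum_{Q\in\Q}h(Q)=\sum_{a\in T}z_aF_a=\sum_{a\in T}(w_a-b_a)\varphi_a=\sum_{a\in T}w_a\varphi_a-b(T).
\]
The last equality holds because $\varphi_a=1$ whenever $b_a>0$. Since $w_a\varphi_a\leq\sigma w_a+\hat w_a(\varphi_a-\sigma)^++\delta$, we obtain
\[
b(T)\leq\sigma\,\wgt(T)+\delta|T|+\Bigl(\sum_{a\in T}\hat w_a(\varphi_a-\sigma)^+-\alpha\sum_{Q\in\Q}h(Q)\Bigr).
\]
By Lemma~\ref{lem:levels}, the expression in parentheses is not positive.
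\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:pay}, $T$ has a $0$-payment scheme. Apply Lemma~\ref{lem:greedy} with $\delta=0$, $\alpha=1$, and $\sigma=(1-1/d)^d$. The resulting subsidies enforce $T$ by Lemma~\ref{lem:criterion}.
\end{proof}

Finding a minimum Steiner tree is NP-hard, but the designer does not need one in order to achieve the fraction $1/e$.

\begin{theorem}\label{thm:poly}
Given a multicast game with rational weights and any Steiner tree $T^0$, we can compute in polynomial time a Steiner tree $T$ with $\wgt(T)\leq\wgt(T^0)$ and a subsidy assignment of cost at most $\wgt(T)/e$ that enforces $T$.
\end{theorem}

\begin{proof}
Scale the weights to integers and start with $T=T^0$. Apply Lemma~\ref{lem:pay} with $\delta=\wgt(T)/(12|V|^2)$. If it returns a lighter tree, replace $T$ by that tree, update $\delta$, and repeat. Each replacement multiplies the weight by less than $1-1/(12|V|^2)$. So, after $O(|V|^2\log(2+\wgt(T^0)))$ rounds, we have a tree $T$ with a $\delta$-payment scheme. Its depth $d\leq|V|$ satisfies
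\[
\left(1-\frac1d\right)^d\leq e^{-1-1/(2d)}\leq\frac1e\left(1-\frac1{4d}\right)\leq\frac1e-\frac1{12|V|},
\]
while $\delta|T|\leq\wgt(T)/(12|V|)$. Now apply Lemmas~\ref{lem:greedy} and~\ref{lem:criterion} with $\alpha=1$ and $\sigma=(1-1/d)^d$.
\end{proof}

Thus the guarantee of any approximation algorithm for Steiner trees is preserved. For example, starting from the $(\ln4+\epsilon)$-approximation of Byrka et al.~\cite{BGRS} with a small enough $\epsilon$, the subsidies cost at most $0.51$ times the optimum.

The constant $1/e$ is optimal because of the cycle example of \cite{ACFK}. We recall this example as the case $W=1$ of a more general statement. In a multicast game {\em with demands}, player $i$ has a demand $q_i$, and $w_a-b_a$ is divided among the users of $a$ in proportion to their demands.

\begin{theorem}\label{thm:demands}
Let $W\geq1$. In a multicast game with demands in $[1,W]$, every minimum Steiner tree $T$ is enforced by subsidies of cost at most $e^{-1/W}\wgt(T)$. The constant cannot be decreased, even for broadcast games.
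\end{theorem}

\begin{proof}
Ignore the demands and apply Lemma~\ref{lem:greedy} with $\delta=0$, $\alpha=1/W$, and $\sigma=e^{-1/W}$. With demands, a user of $a$ pays at most $Wz_a$ for it. By Lemma~\ref{lem:criterion}, a player $i$ who moves to a path $P$ saves at most $Wz(T_i\setminus P)\leq\wgt(P\setminus T)$ on the edges she leaves. So she does not gain.

For the lower bound, take a broadcast game on a cycle of $n+1$ unit edges, and let $T$ omit an edge $(v,r)$. The player at $v$ has demand $W$, and the others have demand $1$. The $j$-th edge of her path carries total demand $W+j-1$. Suppose that $b$ enforces $T$, and let $k=\lceil b(T)\rceil$. She pays at least as much as if exactly her first $k$ edges were fully subsidized, and she can use $(v,r)$ instead. Hence
\[
1\geq\sum_{j=k+1}^n\frac{W}{W+j-1}\geq W\ln\frac{W+n}{W+k}.
\]
This gives $b(T)\geq e^{-1/W}n-W-1$, while $\wgt(T)=n$. Let $n$ tend to infinity.
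\end{proof}

Finally, Theorem~\ref{thm:main} fails for the two usual generalizations of undirected multicast games.

\begin{theorem}\label{thm:limits}
For every $\epsilon>0$, there are games of each of the following kinds whose unique optimal state $T$ can be enforced only by subsidies of cost at least $(1-\epsilon)\wgt(T)$: undirected games in which each player has her own destination, and directed broadcast games.
\end{theorem}

\begin{proof}
For the first kind, take a path $\langle v_1,\dots,v_n\rangle$ of unit edges and an edge $(v_1,v_n)$ of weight $2$. For each of these $n$ edges, one player wants to connect its endpoints. Every state connects all nodes, so the path is the unique optimum $T$. Each of its edges has two users. The player who connects $v_1$ to $v_n$ stays only if $(n-1-b(T))/2\leq2$. Thus $b(T)\geq\wgt(T)-4$, and we take $n$ large.

For the second kind, take arcs $(u,v)$, $(v,r)$, and $(u,r)$ of weights $0$, $1$, and $\epsilon/2$. The optimum consists of the first two arcs. The player at $u$ stays only if $(1-b_{(v,r)})/2\leq\epsilon/2$.
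\end{proof}

\section{All-or-nothing subsidies}\label{sec:aon}
We first show that all-or-nothing subsidies can always leave more than a third of the weight to the players. An edge with a single user is the main obstacle, since its price alone may exhaust what that user is willing to pay. We therefore treat such edges separately.

\begin{theorem}\label{thm:aon}
Every minimum Steiner tree $T$ of a multicast game is enforced by an all-or-nothing subsidy assignment of cost at most $\frac{19}{29}\wgt(T)$. Given $T$, such an assignment can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $L=\{a\in T:n_a=1\}$ and $R=T\setminus L$. Every edge above an edge of $R$ is also in $R$. We construct two assignments and take the cheaper one.

The first assignment subsidizes exactly the edges of $R$. Let $Q$ be a vertical path that meets $L$. Then $Q\cap L$ is a vertical path whose internal nodes have degree two in $T$ and are not sources. Replacing it by any detour that covers $Q$ keeps all sources connected to $r$. Since $T$ is minimum, $z(Q)=\wgt(Q\cap L)\leq h(Q)$. All other vertical paths have price zero, so $T$ is enforced by Lemma~\ref{lem:criterion}. If $R$ is empty, we are done.

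The second assignment subsidizes all of $L$, and splits $R$ into a set $K$ of unsubsidized edges and a set $S$ of subsidized ones. Process $R$ from the root downwards. Put $a$ in $K$, with $z_a=w_a/n_a$, if
\[
z(Q\setminus\{a\})+w_a/n_a\leq h(Q)
\]
for every vertical path $Q$ with lowest edge $a$. Otherwise put $a$ in $S$, with $z_a=0$, and let $Q_a$ be a path that violates this condition. By induction and the monotonicity of $h$, all vertical paths satisfy $z(Q)\leq h(Q)$. So this assignment also enforces $T$. We will prove that
\begin{equation}\label{eq:goal}
\wgt(S)\leq\tfrac{9}{10}\,\wgt(K).
\end{equation}
This gives $\wgt(T)\leq\frac{29}{10}\max\{\wgt(L),\wgt(K)\}$. The two assignments leave $\wgt(L)$ and $\wgt(K)$ unsubsidized, respectively, so the theorem follows.

Let $a\in S$. Replacing $a$ by a detour that covers it keeps all sources connected to $r$, so $w_a\leq h(Q_a)$. Hence $z(Q_a)>h(Q_a)-w_a/n_a\geq(1-1/n_a)h(Q_a)$, and
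\begin{equation}\label{eq:neartight}
h(Q_a)\leq\Bigl(1+\frac1{n_a-1}\Bigr)z(Q_a).
\end{equation}

We apply the lemmas of Section~\ref{sec:bounds} to an auxiliary game. Contract the edges of $L$ in $G$, and delete loops. This turns $T$ into a tree $T'$ with edge set $R$. Call a non-root node of $T'$ a {\em site} if it contains a source. The auxiliary game has one player at each site. The tree $T'$ is a minimum Steiner tree for it, since a lighter one, together with $L$, would improve on $T$. The value $h(Q)$ of a vertical path $Q\subseteq R$ does not change, because a detour whose endpoints are merged covers no edge of $R$.

For $a\in R$, let $m_a$ be the number of sites below $a$, and let $\ell_a\geq1$ be the number of leaves of $T'$ below $a$. We keep writing $n_a$ for the number of users in the original game. Each such leaf contains the sources of at least two original players, so
\begin{equation}\label{eq:loads}
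n_a\geq m_a+\ell_a.
\end{equation}
Let $\Q$ be the family induced in the auxiliary game by the paths $Q_a$, $a\in S$. Let $F_a$ be the number of its paths that contain $a$, and put $\varphi_a=F_a/m_a$ and $X=\sum_{Q\in\Q}h(Q)$. Take a $0$-payment scheme for $T'$. Lemma~\ref{lem:cover}, with $D=S$ and all $f_Q=1$, gives $\wgt(S)\leq X$. Lemma~\ref{lem:levels}, with $\sigma=1/2$, gives
\[
\tfrac12\wgt(S)+\sum_{c\in K}w_c\bigl(\varphi_c-\tfrac12\bigr)\leq X\ln2.
\]
Adding $1-\ln2$ times the former inequality to the latter, we get
\begin{equation}\label{eq:lowerX}
\bigl(\tfrac32-\ln2\bigr)\wgt(S)+\sum_{c\in K}w_c\bigl(\varphi_c-\tfrac12\bigr)\leq X.
\end{equation}
To bound $X$ from above, write $a(Q)$ for the lowest edge of $Q$. By \eqref{eq:neartight},
\begin{equation}\label{eq:upperX}
X\leq\sum_{c\in K}\frac{w_c}{n_c}(F_c+Y_c),\qquad\text{where}\quad Y_c=\sum_{Q\in\Q:\,c\in Q}\frac1{n_{a(Q)}-1}.
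\end{equation}

\begin{claim}\label{claim:excess}
For every $c\in K$, we have $F_c+Y_c\leq n_c(\varphi_c+\frac29)$.
\end{claim}

\begin{proof}
We may assume that $F_c>0$. For a site $v$, let $\mu(v)\geq1$ be the number of sites in the subtree of $T'$ rooted at $v$. If the player at $v$ selects $Q_a$, then $v$ is below $a$, and \eqref{eq:loads} gives $n_a-1\geq m_a\geq\mu(v)$. The $F_c$ paths containing $c$ are selected by distinct sites below $c$. Sites with the same value of $\mu$ have disjoint subtrees, so at most $\ell_c$ sites below $c$ share any one value. Therefore, for every $\theta>0$,
\[
Y_c\leq\theta F_c+\ell_c\sum_{j\geq1}\Bigl(\frac1j-\theta\Bigr)^+=\theta F_c+\ell_c(\Hn_k-k\theta),\qquad\text{where } k=\lfloor1/\theta\rfloor.
\]
We use the inequality $\Hn_k\leq\frac23\sqrt{2k}+\frac29$. It is trivial for $k=0$. For $k=1,2,3,4$, the left side is $1$, $\frac32$, $\frac{11}{6}$, $\frac{25}{12}$, and the right side exceeds $1.16$, $1.55$, $1.85$, $2.10$, respectively. For $k\geq5$, passing from $k-1$ to $k$ increases the right side by at least $\sqrt2/(3\sqrt k)\geq1/k$.

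Choose $\theta=2/(9\varphi_c)$. Then $\theta F_c=\frac29m_c$ and $\varphi_c+k\theta\geq2\sqrt{k\theta\varphi_c}=\frac23\sqrt{2k}$. It follows that $\Hn_k-k\theta\leq\varphi_c+\frac29$. Hence $F_c+Y_c\leq(m_c+\ell_c)(\varphi_c+\frac29)$, and \eqref{eq:loads} proves the claim.
\end{proof}

By \eqref{eq:upperX} and Claim~\ref{claim:excess}, $X\leq\sum_{c\in K}w_c(\varphi_c+\frac29)$. When we substitute this in \eqref{eq:lowerX}, the terms with $\varphi_c$ cancel, leaving
\[
\bigl(\tfrac32-\ln2\bigr)\wgt(S)\leq\tfrac{13}{18}\,\wgt(K).
\]
Since $\frac32-\ln2>0.806$ and $\frac{13}{18}<0.723<0.9\cdot0.806$, inequality \eqref{eq:goal} holds.
\end{proof}

We now refute the conjecture of \cite{ACFK}. As in their lower bound, the tree is a path with one heavy edge at its far end. Their path is long and otherwise uniform. Ours is short, and a few of its weights are adjusted so that the loss from rounding is a noticeable part of the total.

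\begin{theorem}\label{thm:aonlb}
There is a broadcast game with a minimum spanning tree $T$ such that every all-or-nothing subsidy assignment enforcing $T$ costs at least $\frac{197}{317}\wgt(T)$. Here $\frac{197}{317}>0.621>\frac{e}{2e-1}$.
\end{theorem}

\begin{proof}
Let $T$ be the path $\langle v_1,\dots,v_{20},v_{21}=r\rangle$. Edge $(v_j,v_{j+1})$ has $j$ users and weight $w_j$, where
\[
w_1=12,\quad w_2=1.53,\quad w_3=1.15,\quad w_4=1.02,\quad w_5=\dots=w_{20}=1.
\]
For $j=1,\dots,5$, the graph also has an edge $(v_j,r)$ of weight $w_j$. Each of these edges is a heaviest edge of the cycle that it closes with $T$. So $T$ is a minimum spanning tree, and $\wgt(T)=31.7$.

Consider an all-or-nothing assignment that enforces $T$, and let $J$ be the set of indices of the unsubsidized edges of $T$. As the player at $v_j$ does not prefer the edge $(v_j,r)$,
\begin{equation}\label{eq:lb}
\sum_{i\in J,\ i\geq j}\frac{w_i}{i}\leq w_j\qquad\text{for }j=1,\dots,5.
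\end{equation}
We show that the unsubsidized weight is at most $12$. If $1\in J$, then \eqref{eq:lb} for $j=1$ forces $J=\{1\}$. If $1\notin J$ and $|J|\leq11$, the unsubsidized weight is at most $11.7$.

In the remaining case, $|J|\geq12$ and $j=\min J\geq2$. Suppose that $j\leq4$. The other indices of $J$ contribute at least $\frac1{10}+\dots+\frac1{20}>0.768$ to \eqref{eq:lb}. This is impossible, since $w_j-w_j/j<0.767$ for $j=2,3,4$. So $j\geq5$, and all unsubsidized edges of $T$ have unit weight. Thirteen of them would contribute at least $\frac18+\dots+\frac1{20}>1.004$ to the fifth inequality in \eqref{eq:lb}. Hence $|J|=12$.

In all cases, the subsidies cost at least $31.7-12=19.7=\frac{197}{317}\wgt(T)$.
\end{proof}

Identifying the roots of many copies of this game gives arbitrarily large games with the same ratio. So the conjecture also fails asymptotically.

\section{Open problems}\label{sec:open}
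The worst-case fraction for all-or-nothing subsidies lies between $197/317\approx0.6215$ and $19/29\approx0.6552$, for both broadcast and multicast games. We have no reason to believe that either bound is exact. What is the true value, and is it the same for the two classes, as it is for unrestricted subsidies?

For unrestricted subsidies, only lower-order terms remain. Is the unit-weight cycle the worst multicast game for every fixed number of players? Finally, Theorem~\ref{thm:limits} concerns exactly optimal states. For arbitrary source-destination pairs, it would be interesting to know the best trade-off between the subsidies spent and the weight of the network that they enforce.

\end{document}
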